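# Hierarchical Quantum Logical Processors at Full Concatenated Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Running a high-rate code of distance $d_1$ on surface codes of distance $d_0$ is most useful when the circuit retains the product distance $d_0d_1$. For the hierarchical logical processor (HLP) of Chen, Chen, Lu, and Pan, the proven logical error bound is $\sim p^{d_0d_1/4}$. It assumes phenomenological noise and $d_0d_1$ padding rounds between gates on each ancilla. We prove the optimal scaling $\sim p^{d_0d_1/2}$ under circuit-level noise, for any CSS outer code, for both memory and parallel logical $X$ and $Z$ measurements. The bound uses minimum-weight decoding, which we show takes expected polynomial time at sufficiently low constant noise. Half the padding suffices, and readout gadgets need not wait for one another. Under phenomenological noise a quarter suffices, and this fraction is optimal. We then introduce the linked bus, an ancilla that needs no padding. It lowers the space-time volume of a weight-$w$ readout from $\Theta(wd_0^3d_1)$ to $O(wd_0^3)$ when long-range gates are used once every $d_0$ rounds, and to $O(wd_0^2)$ without that restriction.

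---

The rotated surface code (RSC) tolerates high error rates using only nearest-neighbor gates, but it stores a single logical qubit per patch [1]. One remedy is to run a high-rate level-1 code of distance $d_1$ on level-0 RSC patches of distance $d_0$ [2–5]. The concatenated code has distance $D=d_0d_1$, so one hopes for a logical error probability $\sim p^{D/2}$. There are two obstacles. Circuits that measure high-weight level-1 stabilizers can spread a few faults over many patches. Also, a decoder that passes only hard decisions to level 1 loses about half of the exponent. Soft outputs reduce the second loss in practice [2,6]. For the yoked and stitched surface codes, product-distance scaling is supported by simulations, path-counting estimates, and distance computations on finite instances [2,4].

Chen, Chen, Lu, and Pan introduced the hierarchical logical processor (HLP) and analyzed it for an arbitrary CSS level-1 code [7]. Their ancillas are elongated patches, called shuttle buses, each coupled transversally to up to $d_1$ data patches at once. Their error-reduction theorem assumes phenomenological noise, $D$ syndrome extraction (SE) rounds between gates on a bus, and $d_0$ rounds between same-basis readout gadgets. It yields a logical measurement error $\sim p^{D/4}$. They point out the gap to $p^{D/2}$. Their simulations come close to the larger exponent, but use a noise model and a shorter padding that their theorem does not cover.

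In this work, we prove the exponent $D/2$ under circuit-level noise with less padding. We show that shuttle buses require $\Omega(D)$ padding in general. We then construct a different ancilla that reaches the same exponent without padding. Table I compares the guarantees.

| | Ref. [7] | Shuttle bus, this work | Linked bus, this work |
|---|---|---|---|
| Noise | phenomenological | circuit-level (phenomenological) | circuit-level |
| Exponent of $p$ | $D/4$ | $D/2$ | $D/2$ |
| Rounds between gates on an ancilla | $D$ | $D/2$ ($D/4$) | any $g\ge1$ |
| Rounds between same-basis SE gadgets | $d_0$ | $1$ | $1$ |
| Readout volume, weight $w\ge d_1$ | $\Theta(wd_0^3d_1)$ | $\Theta(wd_0^3d_1)$ | $O(wgd_0^2)$ |

*Table I. Proven guarantees. Volume is counted in qubits times SE rounds.*

Several ingredients come from earlier work. Bounding a distance with disjoint logical representatives is a standard argument for surface codes. Our counting extends the irreducible-cluster method of Dumer, Kovalev, and Pryadko [8] to two levels of detectors. The linked bus is an encoded cat-state ancilla [9] checked along an expander graph, as in Ref. [10]; see Ref. [11] for optimized cat states. Using $O(1)$ SE rounds per transversal gate follows Ref. [12]. Expected linear-time minimum-weight decoding was recently obtained for quantum low-density parity-check (LDPC) codes [13]. The detectors of an HLP are not LDPC, so we give a separate decoding argument and claim nothing new for the LDPC case.

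*Architectural design*—Each level-1 data qubit is a $d_0\times d_0$ patch, called a core. A readout gadget measures an $X$-type or $Z$-type level-1 operator. We allow two kinds of gadget in the same circuit.

The first is the shuttle-bus gadget of Ref. [7]. Its padding is $g=\alpha_{\mathsf b}d_0$ rounds, inserted between preparation, successive gates, and measurement. Padding is needed because an error string on the bus can end at a seam between two cores. Hiding that endpoint costs one fault per round, while every gate copies the string onto more cores.

The second uses a *linked bus*, which has no seams. It consists of separate core-sized patches, called lanes, that hold a logical cat state. Parities of lanes are measured transversally along the edges of an expander, before and after the lanes couple to cores.

A level-1 SE round measures every stabilizer generator once. A logical measurement sequence (LMS) measures one logical operator in each of $d_1$ consecutive rounds.

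*Theorem 1 (Full-distance fault tolerance).* Consider an HLP with any CSS level-1 code, any valid collection of $X$-basis and $Z$-basis LMSs, and perfect time boundaries. Let every gadget use either a linked bus or a shuttle bus with $\alpha_{\mathsf b}\ge d_1/2$. Then the circuit-level fault distance is at least $d_0d_1$. Under local stochastic circuit noise, minimum-weight decoding fails with probability

$$P_{\rm fail}\le 2NB^{d_1-1}\left(p/p_{th}\right)^{d_0d_1/2}\qquad\text{for } p\le \tfrac14\,p_{th}B^{-2/d_0}.$$

Here $N$ is the number of elementary faults and $p_{th}$ is an absolute constant. The quantity $B$ is polynomial in the local parameters of the circuit and independent of the number of rounds. Under phenomenological noise, $\alpha_{\mathsf b}\ge d_1/4$ suffices for shuttle buses that live for at least $d_0d_1$ rounds. The formal statements are Theorems S9 and S11.

The proof cuts each core into $d_0$ parallel logical representatives. An undetectable fault configuration then splits into $d_0$ level-1 configurations, called slices, which all have the same logical effect. Their weights sum to at most the physical weight. Fewer than $D$ faults therefore leave some slice with weight below $d_1$, and the level-1 code makes that slice harmless.

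*Memory performance*—No decoder can improve the exponent in Theorem 1, apart from rounding when $D$ is odd. Under phenomenological noise we obtain $p_{th}=1/576$. The corresponding constant in Ref. [7] is $(96e)^{-4}\approx2\times10^{-10}$.

The $[[256,194,4]]$ HLP benchmarked in Ref. [7] has weight-16 stabilizers and $\alpha_{\mathsf b}=1=d_1/4$, so each bus lives for at least $5d_0$ rounds. Theorem 1 proves that this schedule has phenomenological fault distance $4d_0$. The earlier theorem requires buses that live four times as long.

For shuttle buses, the coefficient $1/4$ cannot be lowered uniformly over codes and gate orders (Proposition S14). The linked bus avoids this limit. With $O(d_1d_0^2)$ qubits, the same order as a shuttle bus, it measures a weight-$w$ operator in $O(d_0\lceil w/d_1\rceil)$ rounds, using long-range gates once every $d_0$ rounds. The schedule proved in Ref. [7] takes at least $(w+d_1)d_0$ rounds, longer by a factor of order $d_1$.

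*Parallel logical Pauli measurements*—Theorem 1 bounds the probability that any LMS outcome or the final stored state is wrong. Logical and stabilizer gadgets may act on the same core in consecutive rounds, and successive LMSs need not commute.

Suppose each core takes part in $O(1)$ gadgets per level-1 round. Linked buses with about one lane per core in their support then complete a round in $O(d_0)$ level-0 rounds, at constant relative ancilla overhead. An LMS of any weight takes $O(d_0d_1)$ rounds, the same order as lattice surgery on a distance-$D$ surface code (Corollary S15).

*Decoding*—We decode both levels jointly. Level-1 detectors have unbounded weight, but flipping one without flipping a level-0 detector takes at least $d_0$ faults. This limits how often a search has to branch over them. When $d_0$ exceeds a constant times $\log B$ and $p$ is below a constant, an exact minimum-weight correction can be found in expected polynomial time (Theorem S13).

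*Outlook*—HLPs can operate at their full concatenated distance, and linked buses do so with asymptotically smaller readout volume. Our results are analytical, and they have three limits. The noise rate at which we prove efficient decoding is far below $p_{th}$, and it remains open whether the matching-based decoder of Ref. [7] attains the exponent $D/2$. The constants of the linked bus are large, so we do not claim that it beats a shuttle bus at $d_1=4$. Finally, we do not treat the $H$- and $HS$-transformed gadgets of Ref. [7], which mix the two error types.

---

# Supplemental Material

Section I specifies the circuits, noise, and detectors. Section II reduces physical faults to level-1 errors. Section III proves the fault distance and the logical error bound. Section IV constructs the decoder. Section V gives lower bounds and resource counts. Throughout, $D=d_0d_1$.

## I. Hierarchical Logical Processor: Basic Modules

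### A. Working units and CNOT gates

Every working unit is an RSC on a rectangular array of data qubits. We orient it so that $X$ on any row is a logical $X$, and $Z$ on any column is a logical $Z$. The product of $Z$ over two adjacent columns is then a product of $Z$ checks.

Cores, lanes, and links are identical $d_0\times d_0$ patches. A transversal CNOT between them pairs corresponding qubits.

An $X$ bus has $d_0$ rows and $D$ columns, and a $Z$ bus has $D$ rows and $d_0$ columns. Each consists of $d_1$ square blocks. A hybrid-unit CNOT gate [7] couples some of these blocks to distinct cores, qubit by qubit. An $X$ bus is always the control, and a $Z$ bus is always the target. These gates preserve the level-0 stabilizer group and act as logical CNOT gates.

We align a core with its block by a translation. If the checkerboard patterns would disagree, we also reverse the long direction of the bus. Thus column $j$ of a core couples into column $j$ of a $Z$ bus, and each coupled column of an $X$ bus meets exactly one core column. The same holds for rows with $X$ and $Z$ exchanged.

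A level-0 SE round uses one measurement qubit per check and the standard four-layer CNOT schedule [14]. The last two data qubits met by a weight-four $X$ check lie in one column. The last two met by a weight-four $Z$ check lie in one row. Each unit takes part in at most one inter-unit gate between consecutive rounds, and in none before its first round or after its last.

Ancilla units are prepared and measured transversally. Their *logical records* are read from the first column for $Z$ and the first row for $X$. After the first round, the random check signs of a new ancilla are set to $+1$ by a software Pauli-frame update, which is a fixed linear function of that round's records.

### B. Level-1 readout gadgets

We describe the gadgets for an $X$-type operator $\mathsf P$ of weight $w$. For $Z$-type operators, exchange $X$ with $Z$, $|+\rangle$ with $|0\rangle$, and controls with targets.

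A *shuttle gadget* prepares an $X$ bus in $|+\rangle$, couples it once to each core in the support of $\mathsf P$, and measures it in the $X$ basis. Its *readout* is the logical record. It has *padding* $g$ if at least $g$ rounds lie before the first gate, between consecutive gates, and after the last gate. We assume throughout that every shuttle gadget satisfies one of two conditions:

- **(C)** $g\ge D/2$.
- **(P)** The noise is phenomenological, $g\ge D/4$, and the bus lives for at least $D$ rounds.

For the second gadget, let $\Gamma$ be a loopless multigraph on $m$ vertices with maximum degree $\Delta$. For a vertex set $y$, write $\mu(y)=\min(|y|,m-|y|)$. Suppose that at least $h\mu(y)$ edges leave every $y$, with $h>0$, and set $R=\lceil\Delta/h\rceil$.

**Definition S1 (Linked gadget).** Let $m\ge\min(w,2d_1)$ and $K=\lceil w/m\rceil$, and place one lane at each vertex of $\Gamma$. A *sweep* does the following for every edge: prepare a link in $|0\rangle$, apply a CNOT to it from each of the two endpoint lanes, and measure it in the $Z$ basis. The gadget has three steps.

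1. Prepare all lanes in $|+\rangle$.
2. Repeat $K$ times: perform $R$ sweeps, a coupling stage, and $R$ more sweeps. In a coupling stage, each lane controls at most one CNOT onto a core. These gates need not be simultaneous. Each core in the support of $\mathsf P$ is coupled exactly once overall.
3. Measure all lanes in the $X$ basis. The readout is the sum of their logical records.

Without noise, the record of edge $\{a,a'\}$ in the first sweep is $v_a+v_{a'}$ for some $v\in\mathbb Z_2^m$ with $v_1=0$. We compute $v$ along a fixed spanning tree. A core coupled to lane $a$ receives the *byproduct* frame update $\mathsf X^{v_a}$.

The first sweep puts the lanes in the logical state $|v\rangle+|v+\mathbf 1\rangle$, and later sweeps repeat its records. The couplings and updates produce $|v\rangle|\psi\rangle+|v+\mathbf 1\rangle\mathsf P|\psi\rangle$. A readout $o$ therefore leaves the cores in $(1+(-1)^o\mathsf P)|\psi\rangle$, as required.

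### C. Circuit structure and error model

*Level-1 rounds*—Level-1 rounds are consecutive time windows. Each gadget is assigned to one round, and all its gates with cores lie in that window. Every round has a gadget for each member of a fixed CSS generating set of the level-1 stabilizer group. An LMS has gadgets for one $X$-type or $Z$-type logical operator in $d_1$ consecutive rounds.

We require the noiseless circuit to be *valid*: it performs the intended measurements, the stabilizer readouts are trivial, and the readouts within each LMS agree. For example, it suffices that LMSs sharing a round commute, and that in each round every core meets its $Z$-type gadgets before its $X$-type gadgets. We impose no further separation.

*Perfect time boundaries*—The cores start in an arbitrary code state, possibly entangled with a reference. At the end, all level-0 checks and level-1 generators are measured without noise.

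*Noise*—At circuit level, an *elementary fault* is a nontrivial Pauli operator after one preparation, gate, or idle location, or a flip of one measurement result. We regard a flipped $Z$ result as an $X$ error before the measurement, and vice versa. The phenomenological model keeps only flipped results and single-qubit data errors at the start of a time step. A time step is an optional inter-unit gate followed by an SE round.

Let $\mathcal E$ be the set of elementary faults and $N=|\mathcal E|$. We identify subsets of $\mathcal E$, called configurations, with vectors over $\mathbb Z_2$. The random configuration $\epsilon$ is *local stochastic*:

$$\Pr[S\subseteq\epsilon]\le p^{|S|}\quad\text{for all }S\subseteq\mathcal E .$$

Both depolarizing models of Ref. [7] satisfy this condition.

### D. Detectors and decoding

*Level-0 detectors*—As in Ref. [7], the record of a check in one round is compared with the next round's records of its image under the intervening gates. The first-round $Z$ records of a unit prepared in $|0\rangle$ are detectors. A final transversal $Z$ measurement supplies one more set of $Z$-check records. The same rules apply to $X$ checks.

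Let $b$ bound the number of faults that flip a given level-0 detector. Let $r\ge2$ bound the number that share a level-0 detector with a given fault. Both are absolute constants. In the phenomenological model $b\le12$, since a detector is flipped by at most eight data faults and four record faults.

*Level-1 detectors*—There are three kinds.

- For each stabilizer generator: its first readout, and the sums of consecutive readouts. The final noiseless measurement counts as the last readout.
- For each LMS: the sums of consecutive readouts.
- For each linked gadget: the sums of first-sweep records around fundamental cycles of $\Gamma$, and the sums of records of one edge in consecutive sweeps. We call these *link detectors*.

Let $B\ge1$ bound the number of faults that share a level-1 detector with a given fault, including that fault.

Link detectors are flipped only by faults in their own gadget. Now consider a detector comparing two rounds. Faults from earlier rounds leave a fixed Pauli error on the cores, which flips both readouts equally. Faults from later rounds affect neither. The detector can thus be flipped only by faults of those two rounds, on the relevant cores or in gadgets touching them. Hence $B$ is polynomial in $d_0$, the gadget sizes, the round length, and the number of gadgets per core per round.

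*Logical failure*—Propagating a configuration through the circuit, including the frame updates, gives a set of flipped records and a Pauli error frame. Both are linear in the configuration. A *gauge operator* is a product of $X$ operators directly after $|+\rangle$ preparations and $Z$ operators directly after $|0\rangle$ preparations. It acts trivially on the state, so it flips no detector and changes no output distribution.

**Definition S2 (Harmless configuration).** A configuration is *harmless* if, after adding some gauge operator, it flips no readout and leaves on the cores a stabilizer of the concatenated code. Otherwise it is *harmful*. The *fault distance* is the least weight of a harmful configuration that flips no detector.

Harmless configurations form a linear space. They preserve the joint distribution of the readouts and the output state for every input.

The minimum-weight decoder finds a smallest configuration $\kappa$ with the same detector values as $\epsilon$, and corrects the outputs by the effect of $\kappa$. It *fails* if $\epsilon+\kappa$ is harmful.

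## II. Induced Level-1 Errors

The $X$ components of faults affect only $Z$-basis records and the $X$ frame. We analyze these components. The $Z$ components follow by exchanging $X$ with $Z$, rows with columns, and controls with targets. In this section, $f$ is a configuration with $|f|<D$ that flips no level-0 detector.

### A. Column parities

The *parity* of a column is the parity of the $X$ frame on its data qubits. An $XX$ error after a CNOT equals an $X$ on the control before it. We may therefore treat the $X$ component of each fault as a single-qubit error on one unit.

**Lemma S3.** Before it passes through an inter-unit gate, a fault changes the parity of at most one column.

*Proof.* Within an SE round, an $X$ error on a data qubit reaches no other data qubit. An $X$ error on a $Z$-check measurement qubit only flips a record.

An $X$ error on an $X$-check measurement qubit reaches the data qubits that this qubit has yet to meet. For a weight-four check, the first two of its data qubits share a column, and so do the last two. A weight-two $X$ check lies in one column. In each case, at most one column receives an odd number of errors. ∎

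**Lemma S4.** One can add a gauge operator to $f$ so that no $Z$-check record is flipped.

*Proof.* The $Z$ checks of a unit are independent. On each unit prepared in $|+\rangle$, we can thus choose an initial $X$ operator that cancels the flips of its first-round $Z$ records. The initial $Z$ records of all other units are fixed by detectors.

Each layer of gates acts invertibly on the group of $Z$ checks. If the records of one round and the next detectors are unflipped, then so are the records of the next round. Induction gives the claim, including for the final measurements. ∎

We work in this gauge from now on. The sign-fixing frame updates are then unaffected by $f$. We remain free to add a logical $X$ after any $|+\rangle$ preparation, because it flips no check record. It changes all column parities of that unit.

### B. Error propagation from shuttle buses

**Lemma S5 (No amplification by a shuttle bus).** Suppose $F$ faults of $f$ lie on a given $X$ bus. Let $y_k\in\mathbb Z_2^D$ be its column parities at its $k$th gate. After possibly adding a logical $X$ at preparation,

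$$\sum_k|y_k|\le F. \tag{S1}$$

*Proof.* The bus is never a target, so its $X$ frame changes only through its own faults. Since $F<D$, Lemma S3 gives a column whose parity never changes. Choose the gauge so that this parity is zero.

Consider a fault-free round on the bus. Its $Z$ records are unflipped, so the frame commutes with every $Z$ check. Adjacent columns then have equal parities, and hence all parities vanish.

*Case (C).* The gates divide the lifetime into intervals of at least $D/2$ rounds. In each interval that contains a fault-free round, select one. The two intervals next to gate $k$ contain at least $D>F$ rounds, so one of them has a selected round.

By Lemma S3, $|y_k|$ is at most the number of faults between that round and gate $k$. These stretches of time are disjoint for different gates. Summing over $k$ gives Eq. (S1).

*Case (P).* Let $y(t)$ be the parities during round $t$. A gate at time step $t$ also sees $y(t)$. Call a maximal interval with $y(t)\ne0$ a *run*. In each round of a run, some pair of adjacent columns has unequal parities. The round must therefore contain a measurement fault. In particular, no run covers the whole lifetime.

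Take a run of $H$ rounds containing $k$ gates. Let $A$ be the largest value of $|y(t)|$ in it, and let $\nu\in\{1,2\}$ be the number of its ends that border a round with $y=0$. The run accounts for at least $H$ measurement faults and $\nu A$ data faults. Different runs account for disjoint faults. It thus suffices to show

$$kA\le H+\nu A .$$

This is immediate if $n:=k-\nu\le0$. Otherwise, the padding gives $H\ge(n+1)g$. From $H+\nu A<D\le4g$ we get $A<(3-n)g$. Therefore

$$nA<n(3-n)g\le(n+1)g\le H,$$

where the middle inequality is $(n-1)^2\ge0$. ∎

### C. Error reduction by slicing

Fix the gauge of Lemma S5 on every $X$ bus. Every other unit has exactly $d_0$ columns. For such a unit $\sigma$, let $x_j(\sigma)$ be the parity of column $j$, as a function of time. *Slice* $j$ is the collection of these bits.

A *toggle* of slice $j$ is a change of one of its bits caused directly by a fault, or by a gate from an odd column of an $X$ bus. Let $n_j$ be the number of toggles.

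**Lemma S6 (Error reduction).**

1. $\sum_{j=1}^{d_0}n_j\le|f|$.
2. The bits start at zero, except on lanes and links prepared in $|+\rangle$. A CNOT between units with $d_0$ columns adds the control bit to the target bit within each slice. The only other changes are toggles and changes of byproducts. The latter affect only cores, and occur only if link records are flipped.
3. When $\sigma$ is measured in the $Z$ basis, its logical record is flipped by $x_j(\sigma)$, for every $j$. Likewise, the final frame on a core $c$ is $\mathsf X^{x_j(c)}$ times a level-0 stabilizer, for every $j$.

*Proof.* By Lemma S3, a fault outside the $X$ buses causes at most one toggle in total. Gate $k$ of an $X$ bus causes at most $|y_k|$ toggles. Lemma S5 now gives statement 1.

Statement 2 follows from the alignment of columns in Sec. I A.

By Lemma S4, the frame at a final measurement commutes with all $Z$ checks. Its column parities therefore agree, which gives statement 3. ∎

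### D. Error propagation from linked buses

**Lemma S7 (No amplification by a linked bus).** Consider an $X$-type linked gadget whose link detectors are unflipped. Suppose slice $j$ has $F<d_1$ toggles on its lanes and links. Then logical $X$ gauge operators can be added to the lanes so that no link record is flipped, and the coupling stages change at most $F$ core bits of slice $j$.

*Proof.* The flips of the link records are the same in every sweep and sum to zero around every cycle. They therefore equal $u_a+u_{a'}$ for some $u\in\mathbb Z_2^m$. Adding a logical $X$ to the lanes with $u_a=1$ cancels them. We may still add a logical $X$ to all lanes at once.

Let $y_k$ be the set of lanes whose bit is 1 when they couple in stage $k$. For an unused lane, choose any moment in that stage. Consider the stretch from the start of the $R$ preceding sweeps to these moments. Let $F'$ count the toggles on lanes in this stretch and on the links of those sweeps. We claim that

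$$F'\ge\mu(y_k)/2. \tag{S2}$$

Suppose not. Let $y$ be the set of lanes with bit 1 at the start of any one of these sweeps. A toggle changes $\mu$ by at most one, so

$$\mu(y)\ge\mu(y_k)-F'>\mu(y_k)/2.$$

More than $h\mu(y_k)/2$ edges thus leave $y$. The record of each such edge is unflipped, so that sweep contains a toggle on its link or on one of its two lanes. One toggle serves at most $\Delta$ edges. Summing over the $R$ sweeps gives

$$F'\ge\frac{Rh}{\Delta}\cdot\frac{\mu(y_k)}2\ge\frac{\mu(y_k)}2,$$

a contradiction.

The same argument applies to the stretch from stage $k$ through the $R$ following sweeps. All $2K$ stretches are disjoint, so

$$\sum_k\mu(y_k)\le F. \tag{S3}$$

Use the remaining gauge freedom to make $|y_1|=\mu(y_1)$. If $K=1$, we are done. Otherwise $m\ge2d_1$. If some $k>1$ had $|y_k|>m/2$, then

$$m=|y_k|+\mu(y_k)\le\mu(y_1)+F+\mu(y_k)\le2F<2d_1,$$

which is impossible. Hence $|y_k|=\mu(y_k)$ for all $k$, and Eq. (S3) proves the lemma. ∎

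## III. Memory and Logical Pauli Measurements

### A. Fault distance

**Lemma S8.** A configuration that flips a level-1 detector but no level-0 detector has weight at least $d_0$.

*Proof.* Suppose $|f|<d_0$ and $f$ flips no level-0 detector. By Lemma S6, some slice has no toggles. Add logical $X$ gauge operators so that all its initial bits vanish.

The bits on the lanes and links of $X$-type gadgets then stay zero. Their link records are unflipped, so no byproduct changes. All other bits of the slice therefore stay zero too, and no logical $Z$ record is flipped. The same holds for $X$ records, so no level-1 detector is flipped. ∎

**Theorem S9 (Full fault distance).** Every circuit of Sec. I has fault distance at least $d_0d_1$.

*Proof.* Let $f$ flip no detector, with $|f|<D$. By Lemma S6, some slice $j$ has $n_j<d_1$. Apply Lemma S7 to every $X$-type linked gadget in this slice. In $Z$-type linked gadgets, choose the gauge so that the initial bits of the links vanish in this slice.

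Let $x$ be the vector of core bits in slice $j$. It changes through toggles on cores and through $X$-type linked gadgets. By Lemma S7, there are at most $n_j$ such changes in total. Thus $|x|<d_1$ at all times.

The stabilizer detectors imply that no stabilizer readout is flipped, including the final noiseless ones. The final $x$ therefore commutes with all level-1 $Z$ generators. Its weight is below $d_1$, so it is a level-1 stabilizer. By Lemma S6, the final $X$ frame is a stabilizer of the concatenated code.

Now take a $Z$-basis LMS whose operator has support $z$. Assign each toggle on an ancilla to the round of its gadget, and each toggle on a core to the round in which it occurs. The LMS spans $d_1>n_j$ rounds, so one of these rounds has no toggle.

In that round $x$ is constant, again by Lemma S7. Every $Z$-type gadget of the round has its readout flipped by the overlap of its support with $x$. Since the stabilizer readouts are unflipped and $|x|<d_1$, this $x$ is a level-1 stabilizer. Hence $z\cdot x=0$, and the LMS readout in this round is unflipped. The LMS detectors then show that all its readouts are unflipped.

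This argument covers all $Z$-basis LMSs in one gauge. The dual argument handles the $Z$ components of $f$. Thus $f$ is harmless. ∎

### B. Logical error probability

Order the detectors with all level-0 detectors first. Let $\partial_if$ be the flips that $f$ causes on the first $i$ detectors. A nonempty $f$ is *$i$-irreducible* if $\partial_if=0$ and no proper nonempty subset has this property. We omit $i$ when all detectors are included. Every configuration with $\partial_if=0$ is a disjoint union of $i$-irreducible ones.

The ordering in the next lemma is that of Ref. [8]. The bound on the number of level-1 steps is what allows detectors of unbounded weight.

**Lemma S10.** An $i$-irreducible configuration of weight $s$ can be listed as $e_1,\dots,e_s$ so that, for each $t<s$, the fault $e_{t+1}$ flips the first detector flipped by $\{e_1,\dots,e_t\}$. If $k\ge1$ of these steps use a level-1 detector, then $(k+1)d_0\le s$.

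*Proof.* Start from any element. A proper nonempty prefix flips one of the first $i$ detectors. The whole configuration does not flip the first such detector, so some remaining element also flips it. Take that element next.

If a step uses a level-1 detector, then all level-0 detectors are among the first $i$, and the prefix flips none of them. Cut the list at these $k$ steps. The resulting $k+1$ pieces are proper nonempty subsets that flip no level-0 detector. By irreducibility, each flips a level-1 detector. By Lemma S8, each has weight at least $d_0$. ∎

**Theorem S11 (Logical error probability).** Set $p_{th}=1/(4b^2)$ and $q=B^{1/d_0}\sqrt{p/p_{th}}$. If $q<1$, minimum-weight decoding fails with probability

$$P_{\rm fail}\le\frac{NB^{d_1-1}}{1-q}\left(\frac p{p_{th}}\right)^{d_0d_1/2}. \tag{S4}$$

*Proof.* We first count the irreducible configurations of weight $s\ge D$, using a random process. Start with a uniformly random fault. While the current set flips a detector, add a uniformly random fault among those that flip its first flipped detector. Abort if a fault is repeated.

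By Lemma S10, the process ends at any given irreducible configuration of weight $s$ with probability at least $N^{-1}b^{-s}B^{-(s/d_0-1)}$. These events are disjoint. The number of such configurations is therefore at most

$$Nb^sB^{s/d_0-1}. \tag{S5}$$

If decoding fails, split $\epsilon+\kappa$ into disjoint irreducible configurations. By linearity, one of them, $f$, is harmful. Theorem S9 gives $|f|\ge D$.

Minimality gives $|\kappa+f|\ge|\kappa|$, so at least half of $f$ lies in $\epsilon$. For a fixed $f$ of weight $s$, this has probability at most $2^sp^{s/2}$. A union bound yields

$$P_{\rm fail}\le\frac NB\sum_{s\ge D}\left(2bB^{1/d_0}\sqrt p\right)^s=\frac NB\,\frac{q^D}{1-q},$$

which is Eq. (S4). ∎

Taking $q\le1/2$ gives the bound in Theorem 1. Taking $b=12$ gives $p_{th}=1/576$.

## IV. Minimum-Weight Decoding

The decoder imposes detectors one at a time and keeps an exact optimum throughout, in the spirit of iterative compression [16]. It searches for each update along walks.

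A *walk* is a sequence of faults joined by steps of two kinds. A *short* step joins faults that share a level-0 detector and has length 1. A *long* step joins faults that share a level-1 detector and has length $d_0$. Write $\ell(\omega)$ for the total length of a walk $\omega$. In set expressions, $\omega$ denotes the set of faults that it visits.

Given a configuration $\kappa$, the *cost* of $f$ is

$$|\kappa+f|-|\kappa|=|f|-2|f\cap\kappa|.$$

A walk is *$(\kappa,c)$-admissible* if each of its prefixes $\omega'$ satisfies

$$\ell(\omega')\le8|\omega'\cap\kappa|+4c. \tag{S6}$$

**Algorithm S1.** Start with $\kappa=\emptyset$. For $i=0,1,\dots$, if $\kappa$ disagrees with the observed value of detector $i+1$, do the following for $c=0,1,2,\dots$:

1. Enumerate the $(\kappa,c)$-admissible walks by depth-first search from every fault.
2. Test whether the visited set $f$ has $\partial_if=0$, flips detector $i+1$, and has cost at most $c$.
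3. At the first success, replace $\kappa$ by $\kappa+f$ and proceed to the next $i$.

Return $\kappa$ after the last detector.

**Lemma S12.** An $i$-irreducible $f$ is the visited set of a closed walk of length at most $4|f|$, called its *tour*. If $f$ has cost $c\ge0$, the tour can be started so that it is $(\kappa,c)$-admissible.

*Proof.* In the list of Lemma S10, join each $e_{t+1}$ to an earlier fault that flips the detector used in that step. This gives a spanning tree. Its short edges have total length at most $|f|$, and so do its long edges. Traversing each edge twice gives the tour.

The second claim is trivial if $|f|=1$. Otherwise, mark one visit to each element of $f\cap\kappa$. Give each step a value equal to minus its length, plus 8 if it leaves a marked visit. The values sum to

$$V\ge8|f\cap\kappa|-4|f|=-4c.$$

As in the cycle lemma [17], subtract the mean from each value and start the tour at a minimum of the resulting partial sums. Every partial sum of the original values is then at least $\min(0,V)\ge-4c$. This implies Eq. (S6). ∎

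**Theorem S13 (Exact decoding).** Algorithm S1 always returns a minimum-weight correction. If $B\le r^{d_0}$ and $p\le(8r)^{-32}$, its expected running time is polynomial in $N$.

*Proof.* *Correctness.* Suppose $\kappa$ has minimum weight subject to $\partial_i\kappa=\partial_i\epsilon$, and disagrees with detector $i+1$. Every $f$ with $\partial_if=0$ then has nonnegative cost. Let $c^*$ be the least cost of such an $f$ that flips detector $i+1$. One exists, namely $\epsilon+\kappa$.

Costs add over disjoint unions, so $c^*$ is attained by an $i$-irreducible configuration. By Lemma S12, the search succeeds at $c=c^*$, and it cannot succeed earlier. The new $\kappa$ is thus optimal for the first $i+1$ detectors.

*Density of physical faults.* Let $a_\ell$ be the largest number of walks of length $\ell$ from one fault. For $\ell\ge1$ we have $a_\ell\le ra_{\ell-1}+r^{d_0}a_{\ell-d_0}$, so $a_\ell\le(2r)^\ell$ by induction. Let $\xi\ge0$ be the least number such that

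$$|\omega\cap\epsilon|\le\ell(\omega)/32+\xi\quad\text{for all walks }\omega. \tag{S7}$$

A walk of length $\ell$ visits at most $\ell+1$ faults. For $z>0$, a union bound gives

$$\Pr[\xi\ge z]\le\sum_{\ell\ge0}N(2r)^\ell\,2^{\ell+1}p^{z+\ell/32}\le4Np^z. \tag{S8}$$

*Size of each search.* Fix a stage $i$, and split $\epsilon+\kappa$ into disjoint $i$-irreducible pieces $u$. Optimality gives $|u\cap\kappa|\le|u\cap\epsilon|$. The tour of $u$ therefore has length at most $8|u\cap\epsilon|$. Applying Eq. (S7) to this tour gives $|u\cap\epsilon|\le4\xi/3$.

Some piece flips detector $i+1$, and its cost is at most $|u\cap\epsilon|$. The search thus uses only values $c\le4\xi/3$.

Let $\omega$ be a $(\kappa,c)$-admissible walk. Splice into it the tour of every piece that it meets. Let $x$ be the number of elements of $\epsilon$ visited by the enlarged walk.

Each element of $\omega\cap\kappa$ lies either in $\epsilon$, and then in no piece, or in one of the spliced pieces. Each piece has at least as many elements of $\epsilon$ as of $\kappa$. Hence $|\omega\cap\kappa|\le x$, and Eq. (S6) gives $\ell(\omega)\le8x+4c$.

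The spliced tours add at most $8x$ to the length. Equation (S7) now gives

$$x\le(16x+4c)/32+\xi,$$

so $x\le c/4+2\xi$. Consequently,

$$\ell(\omega)\le6c+16\xi\le24\xi .$$

*Expected time.* Admissibility is inherited by prefixes. Each search therefore visits at most $2N(2r)^{24\xi}$ admissible walks, with polynomial work for each. Since $\xi\le N$, there are polynomially many searches. Finally, Eq. (S8) gives

$$\mathbb E\left[(2r)^{24\xi}\right]\le4N(2r)^{24}\sum_{z\ge0}\left((2r)^{24}p\right)^z=O(N).\qquad∎$$

## V. Lower Bounds and Resource Counts

**Proposition S14 (Limits).** Consider a memory circuit under either depolarizing model.

1. Every decoder fails with probability $\Omega(p^{\lceil D/2\rceil})$ as $p\to0$.
2. For even $d_1$ and any padding $g$, there is a level-1 code and a shuttle-bus schedule with fault distance at most $2g+1+D/2$.

Thus a guarantee of full distance for all codes and schedules requires $g\ge D/4-1/2$.

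*Proof.* For statement 1, apply a weight-$D$ logical operator of the concatenated code at the start of the circuit. Split it into parts of weights $\lfloor D/2\rfloor$ and $\lceil D/2\rceil$. The parts have the same detector values and their sum is harmful, so no decoder corrects both.

For statement 2, use the $[[d_1^2,1,d_1]]$ Shor code. An $X$ generator acts on two groups of $d_1$ cores, and $X$ on one group is a logical operator. Measure this generator with two gates. At each gate, place half of the first group on the first $d_1/2$ blocks of the bus. Use exactly $g$ rounds before each gate, and let no $Z$-type gadget act on these cores between the gates.

Add a gauge $X$ string along the first $D/2$ qubits of one row of the bus. It anticommutes with a single $Z$ check, which lies on the middle seam. Flip the result of that check in the first $2g+1$ rounds. Then cancel the string with $D/2$ data faults.

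No check record is flipped, and each core of the first group receives a logical $X$. The configuration is therefore undetectable and harmful, however long the bus idles afterwards. ∎

For the linked bus, we use the Gabber–Galil graphs. For every $n$, there is an explicit 8-regular multigraph on $n^2$ vertices with second adjacency eigenvalue at most $5\sqrt2$. The discrete Cheeger inequality gives $h\ge(8-5\sqrt2)/2$ [15]. Removing loops changes no cut, so we can take $\Delta=8$ and $R=18$ at every size.

**Corollary S15 (Cost of linked buses).** Allow one layer of inter-unit gates every $g\ge1$ rounds. Theorems S9, S11, and S13 apply to both of the following implementations.

1. A weight-$w$ readout can use $O(d_1d_0^2)$ ancilla qubits and $O(g\lceil w/d_1\rceil)$ rounds. Its volume is $O(wgd_0^2)$, and it uses $O(wd_0^2)$ long-range physical gates.
2. If each of the $n_1$ cores takes part in at most $\delta$ gadgets per round, a level-1 round can use $O(\delta n_1d_0^2)$ ancilla qubits and $O(\delta g)$ level-0 rounds. An LMS then takes $O(\delta gd_1)$ rounds, whatever its weight.

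*Proof.* A gadget holds $m$ lanes and at most $4m$ links at a time. The incidence graph of lanes and links is bipartite with degree at most 8, so a sweep takes at most eight layers of gates.

For statement 1, let $m$ be the least square that is at least $\max(4,\min(w,2d_1))$, and perform each coupling stage in one layer. The gadget has $O(K)$ layers on $O(m)$ patches, and $mK\le w+m=O(w)$.

For statement 2, let $m$ be the least square that is at least $\max(4,w)$, so that $K=1$. Run the sweeps of all gadgets in parallel. Each lane meets at most one core. The couplings therefore fit into $\delta$ layers of $Z$-type gates followed by $\delta$ layers of $X$-type gates. The weights of the gadgets sum to at most $\delta n_1$, which gives the qubit count. ∎
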